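# Incentivizing Exploration with Money and Secrecy

Claude

*Autonomous unpublished manuscript*

## Abstract

Frazier et al. determined how much a principal must pay myopic agents to explore a Bayesian multi-armed bandit, and Han et al. extended the answer to agents who differ in how they value money. In both papers the history is public. A second line of work, begun by Kremer et al., relies on hiding the history instead of paying; there, some arms can never be explored.

We give the principal both instruments and show that together they make exploration exponentially cheaper. Suppose that the a priori best arm earns a fraction $\sigma$ of the optimal discounted reward $\mathrm{OPT}$. Our main result is that an expected budget of $b\cdot\mathrm{OPT}$ buys a fraction $(1\pm o(1))(\sigma+b^{\sigma})$ of $\mathrm{OPT}$ in the worst case, as $\sigma\to0$, uniformly in $b$. Over all instances, the optimal approximation ratio is therefore asymptotic to $\ln\ln(1/b)/\ln(1/b)$, compared with $2\sqrt b$ under a public history. Under a mild moment condition, neither formula depends on the distribution of the value of money or on the principal's signals about it.

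We also determine the limiting optimal reward on every fixed bounded instance, for a patient principal with an exponentially small budget. Each arm becomes available after $\ln(1/b)/\kappa$ rounds, where $\kappa$ is the internal rate of return of exploring it.

## 1 Introduction

A principal who needs others to experiment for her can change what they earn, or she can change what they know. An online retailer can discount an untested product. It can also recommend the product without saying why. The theory of incentivized exploration has mostly studied these instruments separately.

Frazier, Kempe, Kleinberg and Kleinberg [5] studied money. Myopic agents arrive one at a time, see the state of a Bayesian multi-armed bandit (MAB), and pull one arm each. The principal discounts time by $\gamma$ and may pay for particular pulls. They proved that a budget of $b\cdot\mathrm{OPT}$ guarantees a reward of $(1-a)\cdot\mathrm{OPT}$ exactly when $\sqrt a+\sqrt b\ge\sqrt\gamma$. The worst-case ratio over all $\gamma$ is thus $2\sqrt b-b$. Han, Kempe and Qiang [9] let agents convert money into utility at different rates, and expressed the optimal ratio in terms of the distribution of these rates and the principal's signals about them.

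Kremer, Mansour and Perry [10] studied secrecy. Their agents see only a recommendation, and follow it because it may be based on earlier outcomes. This is free, but it may never get started. If the a priori best arm has a known reward, nobody agrees to be the first to try another one.

How much does exploration cost when the principal has both instruments? We study this question in the bandit model of [5, 9], with any number of arms, arbitrary nonnegative martingale rewards, and heterogeneous value of money. Money turns out to be needed only as a seed, which secrecy multiplies at an exponential rate. Our results identify that rate.

### Our Results

The *baseline ratio* $\sigma$ of an instance is the largest prior mean of an arm, divided by the optimal per-round discounted reward $\mathrm{OPT}$. It is small when learning is valuable. Let $\rho(\sigma,b)$ be the optimal approximation ratio over instances with baseline ratio $\sigma$, when expected discounted payments may be at most $b\cdot\mathrm{OPT}$. Each agent values money at a rate $r$ drawn from a distribution $F$. We always assume $\Pr[r>0]>0$.

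**Theorem 1.** *Suppose that $\mathbb E[\ln^2(1+r)]<\infty$. For every signaling scheme and all $\sigma,b\in(0,1]$,*
$$\rho(\sigma,b)=\bigl(1\pm O(\sigma^{1/10})\bigr)\cdot(\sigma+b^{\sigma}),$$
*where the implied constant depends only on $F$. The policy proving the lower bound ignores the signals and does not need the moment condition.*

So any fixed fraction $\alpha<1$ of the optimum costs $b=\alpha^{(1+o(1))/\sigma}$. With a public history and $r\equiv1$, it can cost $\Omega(\sigma)$. Minimizing over $\sigma$ gives the counterpart of the theorem of [5].

**Corollary 2.** *Under the same assumption, the optimal approximation ratio over all instances satisfies, as $b\to0$,*
$$\inf_\sigma\rho(\sigma,b)=\frac{\ln\ln(1/b)+1+o(1)}{\ln(1/b)}.$$

A small worst-case ratio $\alpha$ thus requires a budget of $\alpha^{(1+o(1))/\alpha}$ instead of about $\alpha^2/4$. Secrecy alone guarantees no positive ratio.

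Our second theorem treats individual instances, for which $\sigma$ need not be small. Let $\mu_i$ be the limit of the posterior mean of arm $i$, and let $\underline\mu=\max_j\operatorname{ess\,inf}\mu_j$ be the best reward that a single arm guarantees. The *rate of return* of arm $i$ is
$$\kappa_i=\sup\{\kappa>0:\ \text{the initial Gittins index of } i \text{ for discount factor } e^{-\kappa} \text{ is at least } \underline\mu\},$$
with $\sup\emptyset=0$. It is infinite if the prior mean of $i$ is at least $\underline\mu$.

**Theorem 3.** *Fix arms with means in $[0,1]$, a number $\xi>0$, and a distribution $F$ with bounded support. Let $b=\exp(-\xi/\ln(1/\gamma))$. For every signaling scheme, as $\gamma\to1$, the optimal reward under budget $b\cdot\mathrm{OPT}$ converges to*
$$\int_0^\infty e^{-z}\;\mathbb E\Bigl[\max_{i:\ \kappa_i z>\xi}\mu_i\Bigr]\,dz .$$

In this limit, all incentive constraints reduce to release dates: arm $i$ is out of reach before round $\ln(1/b)/\kappa_i$ and free to use afterwards. As $\xi\to0$, the expression tends to the first-best value $\mathbb E[\max_i\mu_i]$.

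Both theorems rest on one construction, given in Section 3. The principal starts an experiment at a secret time whose probability grows geometrically. Each agent then believes that the age of the experiment is geometrically distributed, so his myopic comparison of two arms becomes a discounted sum over the experiment's life. In effect he acts as a patient agent. The only runs that must be paid for are those that should have started before round 0, and these are exponentially unlikely.

It is not enough to apply this to the optimal policy. An agent who knows the age of the run approximately can infer from his recommendation how long the earlier arms were tested, and hence which abandoned arm is good. In Section 4, we instead amplify short auxiliary experiments that leak almost nothing. They give agents a strict incentive to follow recommendations of each relevant arm, and this margin covers the deficit of a delayed Gittins policy. Section 5 proves the matching upper bound, and Section 6 proves Theorem 3.

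### Related Work

The discounted Bayesian MAB problem is solved by the Gittins index policy [6, 7, 16]. We use Weber's analysis by prevailing charges [17]. From [5] we borrow the device of processing an arm's outcomes in order while ignoring surplus pulls, as well as the "Diamonds in the Rough" instances. Paying only those agents who are sufficiently sensitive to money follows [9]. Chen, Frazier and Kempe [3] study payments to agents with different preferences over arms, again with a public history.

Kremer et al. [10] solve the recommendation problem for two arms with deterministic rewards, and also discuss costly transfers in that model. Che and Hörner [2] study one risky product and show how background research seeds recommendations that then grow over time. Mansour, Slivkins and Syrgkanis [11] hide exploration within exploitation to obtain regret bounds with prior-dependent constants. Cohen and Mansour [4] give optimal policies for a class of deterministic arms. See [14] for a survey.

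The closest work on many arms is by Sellke and Slivkins [13]. They characterize the arms that can be explored without money, show that exploration probabilities can grow exponentially, and note that a warm start for Thompson sampling could be purchased. The idea that a seed compounds is thus due to [2, 13]. Our contribution is the exact rate of compounding for general arms, and the resulting tradeoff between budget and reward. The arms with $\kappa_i<\infty$ violate the explorability condition of [13].

Uncertainty about one's arrival time is known to ease incentives; see [10] and Ramalingam, Bastani and Roth [12]. Our agents know their arrival times exactly, and the principal creates the uncertainty herself. Assigning random start times to jobs and cancelling conflicts is a standard rounding technique, used for example by Gupta et al. [8]. The Gittins index is read as a rate of return, without incentives, in [15]. Small subsidies in observational learning are studied in [1].

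## 2 Preliminaries

### 2.1 Multi-armed Bandits

An instance consists of a discount factor $\gamma\in(0,1)$ and independent arms $1,\dots,N$. We write $h=\ln(1/\gamma)$. Each arm is a Markov chain with known law and initial state, which moves only when pulled. The *outcome* of a pull is its reward together with the new state. We think of each arm's sequence of outcomes, its *trajectory*, as drawn in advance.

Number the pulls of each arm from 0. Let $\mathcal F_{i,n}$ be generated by the first $n$ outcomes of arm $i$, and let the *mean* $m_{i,n}$ be the expected reward of pull $n$ given $\mathcal F_{i,n}$. As in [5, 9], $(m_{i,n})_n$ is a nonnegative martingale. We assume $\max_i m_{i,0}>0$.

Let $i_t$ be the arm pulled in round $t$, and let $v_t$ be the mean of that pull. The reward of a policy is $R=(1-\gamma)\,\mathbb E\sum_t\gamma^tv_t$. The largest reward achievable without incentive constraints is $\mathrm{OPT}$, and $\sigma=\max_i m_{i,0}/\mathrm{OPT}$.

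The *Gittins index* and the *charge* of pull $n$ of arm $i$ are
$$G_{i,n}=\operatorname*{ess\,sup}_{\tau>n}\frac{\mathbb E[\sum_{n\le k<\tau}\gamma^km_{i,k}\mid\mathcal F_{i,n}]}{\mathbb E[\sum_{n\le k<\tau}\gamma^k\mid\mathcal F_{i,n}]},\qquad \underline G_{i,n}=\min_{k\le n}G_{i,k},$$
where $\tau$ ranges over possibly infinite stopping times. A *segment* is a maximal sequence of pulls of one arm that have the same charge. The *Gittins policy* pulls the arm of largest charge, breaking ties toward smaller labels. It never interrupts a segment.

**Lemma 4** ([6, 7, 16, 17]).

*(a) If a segment is pulled without interruption, then conditioned on the history at its start, the expected discounted sum of its means equals the expected discounted sum of its charges.*

*(b) The charges $X_0,X_1,\dots$ of the successive pulls of the Gittins policy are non-increasing, and $\mathrm{OPT}=(1-\gamma)\,\mathbb E\sum_u\gamma^uX_u$.*

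Because $G_{i,0}\le m_{i,0}/(1-\gamma)$, part (b) implies $1-\gamma\le\sigma$.

### 2.2 Selfish Agents

Agent $t$ has a *conversion ratio* $r_t\ge0$ with distribution $F$. The principal observes a signal about $r_t$ from an arbitrary exogenous signaling scheme. The pairs of ratios and signals are i.i.d. and independent of the arms.

The principal commits to a *policy*. It maps the history, the current signal and her private coins to a message and a nonnegative payment for each arm. The agent knows the instance, the policy, $t$ and $r_t$, but observes only the message and the payments. He maximizes his expected reward plus $r_t$ times his payment. Ties are broken in favor of an arm named in the message.

If $c_t$ is the payment made in round $t$, the *cost* of the policy is $C=(1-\gamma)\,\mathbb E\sum_t\gamma^tc_t$. Throughout, we fix $r_0>0$ such that $x:=\Pr[r\ge r_0]>0$.

### 2.3 Scripts and Slack

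Our policies deliberately ignore some outcomes. The principal *reads* the outcomes of each arm in the order in which they were produced. After a round in which arm $i$ is pulled, she may read one more outcome of $i$, or none. Let $M_{t,i}=m_{i,n}$, where $n$ is the number of outcomes of $i$ read before round $t$.

A *script* is a policy that depends only on the principal's coins, the outcomes read, and the agents' past choices. In each round it does one of two things.

- It *recommends* an arm, revealing only its name and paying nothing.
- It makes an *offer*, revealing the vector $M_t$, naming an arm, and posting payments.

To *idle* is to recommend an arm that maximizes $M_{t,i}$ and to read nothing.

We evaluate a script assuming that recommendations are followed and that offers are answered as though $M_t$ were the vector of true means. Its *slack* is
$$\Delta_t(i,j)=\mathbb E\bigl[(M_{t,i}-M_{t,j})\cdot\mathbf 1\{i\text{ is recommended in round }t\}\bigr],\qquad i\ne j .$$
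Idling contributes nonnegatively to every slack. Slack, reward and cost are linear under a secret random choice among scripts. The following lemma is proved in Appendix A.

**Lemma 5.** *For every script, $\mathbb E[v_t]=\mathbb E[M_{t,i_t}]$ and $\gamma^t\,\mathbb E[\max_jM_{t,j}]\le\mathrm{OPT}$. The process $(M_{t,j})_t$ is a martingale, even when conditioned on the coins and on the trajectories of other arms. If all slacks are nonnegative, the assumed behavior is optimal for every agent.*

### 2.4 Approximation Framework

As in [5, 9], the budget constraint holds in expectation. We define
$$\rho(\sigma,b)=\inf\ \sup\{R/\mathrm{OPT}\ :\ C\le b\cdot\mathrm{OPT}\}.$$
The supremum is over policies. The infimum is over all instances with baseline ratio $\sigma$, including the choice of $\gamma$.

## 3 Amplifying a Seed

**Definition 6.** A *pilot* of length $W\ge1$ is a script that makes only recommendations, reads nothing from round $W$ on, and repeats its round-$W$ recommendation forever.

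Let $\beta\in(0,1)$, and let $Z$ satisfy $\Pr[Z\ge n]=\beta^n$ for $n=0,1,\dots$. The pilot is *$\beta$-viable* if for each arm $i$ there are numbers $f_i(0)\le\dots\le f_i(W)$ such that
$$\Delta_u(i,j)\ge f_i(u)\quad\text{for all }u\le W,\ j\ne i,\qquad\text{and}\qquad\mathbb E\,f_i(\min(Z,W))\ge0 .$$

A viable pilot may have negative slack in its early rounds. The next lemma removes this deficit at an exponentially small cost.

**Lemma 7.** *Take a $\beta$-viable pilot of length $W$, let $S=\lceil2W/x\rceil$, and let $T\ge0$ be an integer. There is a script such that:*

1. *all of its slacks are nonnegative;*
2. *$\Delta_t(i,j)\ge f_i(W)/2$ for all $t\ge S+T+W$ and $j\neq i$;*
3. *its cost is at most $\beta^T(1-\gamma)S\cdot\mathrm{OPT}/r_0$.*

*Proof.* The principal secretly draws $Z$. Her plan is to execute round $Z+t-T$ of the pilot in real round $S+t$, for $t\ge0$, and to idle while this number is negative.

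If $Z>T$, the plan requires completing the first $\min(Z-T,W)$ rounds of the pilot during real rounds $0,\dots,S-1$. While such rounds remain, she offers $(\max_jM_{t,j}-M_{t,i})/r_0$ for the arm $i$ that the pilot wants next. The offer is accepted with some probability $x'\ge x$, which she knows. Upon acceptance, she declares a *success* with probability $x/x'$. A success advances the pilot by one round, and in all other cases nothing is read. Once no such rounds remain, she idles until round $S$, declaring a success with probability $x$ in each round.

The $S$ success indicators are i.i.d. with mean $x$. They are independent of $Z$, the trajectories and the pilot's coins. The expected time to $W$ successes is $W/x$, so by Markov's inequality there are at least $W$ successes with some probability $p\ge1/2$. If there are fewer, she *aborts* and idles forever.

If $Z\le T$, she idles for $S$ rounds and then aborts with probability $1-p$. Aborting is therefore independent of $Z$ and of the run of the pilot. Unless she aborts, she follows the plan from round $S$ on.

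All recommendations before round $S$ are idle. For $t\ge0$,
$$\Delta_{S+t}(i,j)\ \ge\ p\cdot\mathbb E\bigl[f_i(\min(Z+t-T,W))\cdot\mathbf 1\{Z\ge T-t\}\bigr].$$
For $t\le T$, memorylessness shows that the right-hand side equals $p\,\beta^{T-t}\,\mathbb Ef_i(\min(Z,W))\ge0$. For $t\ge T$, it is non-decreasing in $t$, and it equals $pf_i(W)$ once $t\ge T+W$. This proves the first two claims.

Payments occur only if $Z>T$, and only in the first $S$ rounds. Conditioned on $Z>T$, Lemma 5 gives $\gamma^t\mathbb E[c_t]\le\mathrm{OPT}/r_0$. This proves the third claim. ∎

This is the only step of our policies that uses money. It works unchanged for nonlinear utilities of money, provided that with probability at least $x$ an agent values every payment $c$ at $r_0c$ or more.

## 4 Lower bound: Delayed Gittins Policy

In this section, we prove the lower bound of Theorem 1. We may assume that $\sigma$ is below a sufficiently small constant depending on $F$, and we use this freely.

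Scale the rewards so that $\mathrm{OPT}=1$; all prior means are then at most $\sigma$. Let $\ell=\sigma\ln(1/b)$, so that $b^\sigma=e^{-\ell}$. If $b^\sigma\le\sigma^2$, idling forever earns $\sigma\ge(1-\sigma)(\sigma+b^\sigma)$. We therefore assume $\ell\le2\ln(1/\sigma)$. Set
$$\epsilon=\sigma^{1/9},\qquad W=\lceil\epsilon/h\rceil,\qquad S=\lceil2W/x\rceil .$$
Since $h\le2(1-\gamma)\le2\sigma$, we have $\epsilon\le hW\le2\epsilon$ and $hS=O(\epsilon)$.

The *size* of a stopping time $\tau$ is $|\tau|=\mathbb E[1-\gamma^\tau]$. Let $\tau_i(g)$ and $\tau_i(g+)$ be the numbers of pulls in the trajectory of arm $i$ with charge at least $g$ and greater than $g$, respectively. Both are stopping times. We first discard pulls that contribute little; the proof is in Appendix A.

**Lemma 8.** *There are $g^*\ge\epsilon$ and choices $\bar\tau_i\in\{\tau_i(g^*),\tau_i(g^*+)\}$ with the following properties. Call the first $\bar\tau_i$ pulls of arm $i$ retained, and let $U=\sum_i\bar\tau_i$. The first $U$ pulls of the Gittins policy are retained, and*
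$$\sum_i|\bar\tau_i|\le2/\epsilon,\qquad(1-\gamma)\,\mathbb E\sum_{u<U}\gamma^uX_u\ge1-\epsilon .$$

Write $\bar\tau_i(g)=\min(\bar\tau_i,\tau_i(g))$. The key lemma says that all pulls of charge at least $g$, on all arms at once, can be amplified at a rate of almost $hg/\sigma$ per round.

**Lemma 9.** *Let $g\ge\epsilon$ and $\theta=(1-6\epsilon)g/\sigma$. There is a $\gamma^\theta$-viable pilot of length $W$ with $f_i(W)\ge\epsilon^4|\bar\tau_i(g)|/2$ for every $i$.*

*Proof.* Abbreviate $\tau_i=\bar\tau_i(g)$, and let
$$p_{i,n}=\Pr[n<\tau_i],\qquad a_{i,n}=\mathbb E[m_{i,n}\mathbf 1\{n<\tau_i\}].$$
Then $(1-\gamma)\sum_n\gamma^np_{i,n}=|\tau_i|$. The first $\tau_i$ pulls consist of whole segments of charge at least $g$, so Lemma 4(a) gives $(1-\gamma)\sum_n\gamma^na_{i,n}\ge g|\tau_i|$.

The means form a nonnegative martingale, so $a_{i,n}$ is non-increasing in $n$. Hence $\sum_{n>u}\gamma^na_{i,n}\le\gamma^{u+1}\sum_n\gamma^na_{i,n}$. For $u\le W$ we obtain
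$$(1-\gamma)\sum_{n\le u}a_{i,n}\ge(1-\gamma^{u+1})\,g\,|\tau_i|,\qquad(1-\gamma)\sum_{n\le u}p_{i,n}\le e^{2\epsilon}|\tau_i| .\tag{1}$$

*The pilot.* Whether $\tau_i>0$ is known at the outset. Each such arm independently receives an appointment $d_i$, which equals each of $0,\dots,W$ with probability $\epsilon^2(1-\gamma)$. With the remaining probability it receives none. The *job* of arm $i$ is to recommend and read $i$ for $\tau_i$ consecutive rounds. The job starts in round $d_i$ if no other job is running and no other arm has the same appointment. Otherwise it is cancelled. The pilot idles when no job is running. In round $W$ it stops reading and repeats its recommendation from then on.

*Its slack.* Condition on $d_i=d$. A cancellation requires an arm $k\ne i$ with $d_k\le d<d_k+\tau_k$. By (1) and Lemma 8, this has probability at most $\epsilon^2e^{2\epsilon}\sum_k|\tau_k|\le3\epsilon$.

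The event that the job starts and the value $M_{d,j}$ are jointly independent of the trajectory of $i$. Moreover, $M_{d,j}$ is nonnegative with expectation at most $\sigma$, and arm $j$ is not read during the job. Summing over $d\le u$ and using (1),
$$\begin{aligned}\Delta_u(i,j)&\ge\epsilon^2(1-\gamma)\sum_{n\le u}\bigl((1-3\epsilon)a_{i,n}-\sigma p_{i,n}\bigr)\\&\ge\epsilon^2|\tau_i|\bigl((1-3\epsilon)(1-\gamma^{u+1})g-e^{2\epsilon}\sigma\bigr)=:f_i(u).\end{aligned}$$
This is non-decreasing in $u$. Since $\gamma^{W}\le e^{-\epsilon}$, $g\ge\epsilon$ and $\sigma=\epsilon^9$, we have $f_i(W)\ge\epsilon^4|\tau_i|/2$.

*Viability.* With $\beta=\gamma^\theta$,
$$\mathbb E\bigl[1-\gamma^{\min(Z,W)+1}\bigr]\ge\frac{1-\gamma}{1-\gamma^{\theta+1}}-\beta^W\ge\frac1{\theta+1}-e^{-\epsilon\theta}\ge\frac{1-\epsilon}\theta .$$
The second step uses Bernoulli's inequality, and the third uses $\theta\ge\epsilon^{-8}/2$. Finally, $(1-3\epsilon)(1-\epsilon)\ge(1-6\epsilon)e^{2\epsilon}$, so $\mathbb Ef_i(\min(Z,W))\ge0$. ∎

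We apply this lemma at several levels. Let $\ell'=\ell/(1-6\epsilon)$ and $K=\max(1,\lceil\ell'/\epsilon^2\rceil)$, and define
$$g_k=\max\Bigl(\epsilon,\ \frac{\ell'}{khW}\Bigr),\qquad k=1,\dots,K .$$
The $g_k$ are non-increasing, and $g_K=\epsilon$. Let $\mathcal A_k$ be the script that Lemma 7 produces from the pilot for $g_k$, with $T=kW$. Here
$$\beta^T=\exp\bigl(-khW(1-6\epsilon)g_k/\sigma\bigr)\le e^{-\ell/\sigma}=b,$$
so $\mathcal A_k$ costs at most $b\,hS/r_0\le b$. Its slacks are nonnegative, and
$$\Delta_t(i,j)\ge\epsilon^4|\bar\tau_i(g_k)|/4\qquad\text{for all }t\ge S+(k+1)W.\tag{2}$$

We now define the script that collects the reward. For $g\ge\epsilon$, let $k(g)$ be the least $k$ with $g_k\le g$. Then $k(g)hW\le\ell'/g+hW$. Let
$$t_0=\bigl\lceil(\ell'-\ln(1+\ell'))/h\bigr\rceil,\qquad D(g)=S+W+\max\bigl(k(g)W,\ t_0\bigr).$$

**Definition 10.** The *delayed Gittins script* $\mathcal D$ draws $J$ uniformly from $\{0,\dots,W-1\}$. For each $u<U$, it recommends and reads pull $u$ of the Gittins policy in round $u+D(X_u)+J$. It idles in all other rounds.

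This is well defined, because $X_u$ is known once the earlier pulls have been read and $D(X_u)$ is non-decreasing in $u$. No segment is interrupted. The random shift $J$ limits what an agent can infer from the timing of a recommendation.

**Lemma 11.** *Fix a round $t$, and let $k\in\{1,\dots,K\}$ be largest with $S+(k+1)W\le t$. The slack of $\mathcal D$ satisfies*
$$\Delta_t(i,j)\ge-\frac{2\sigma}{\epsilon}\,|\bar\tau_i(g_k)|.$$
*If there is no such $k$, then $\mathcal D$ idles in round $t$.*

*Proof.* The last claim holds because $D(g)\ge S+2W$. For the first, consider the run with $J=0$; all other runs are shifts of it. Let $t_1<\dots<t_H$ be the rounds in $(t-W,t]$ in which this run makes a Gittins pull of arm $i$. Dropping nonnegative terms gives
$$\Delta_t(i,j)\ge-\frac1W\,\mathbb E\sum_{n=1}^HM_{t_n,j},$$
where $M$ refers to the run with $J=0$.

Each of these pulls is retained and has delay at most $t$, so its charge is at least $g_k$. Thus $H\le\bar H:=\min(\bar\tau_i(g_k),W)$.

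Condition on the trajectory of arm $i$, which determines $\bar H$. Set $t_n=t$ for $n>H$. Each $t_n$ is then a bounded stopping time for the nonnegative martingale $M_{\cdot,j}$. Optional stopping gives $\mathbb E\sum_{n\le\bar H}M_{t_n,j}\le\sigma\,\mathbb E\bar H$.

By concavity, $\min(\tau,W)/W\le(1-\gamma^\tau)/(1-\gamma^W)$ for every $\tau$. Since $1-\gamma^W\ge\epsilon/2$, the bound follows. ∎

*Proof of the lower bound in Theorem 1.* The principal secretly runs $\mathcal D$ with probability $1-\epsilon$, and each $\mathcal A_k$ with probability $\epsilon/K$. The cost is at most $b$.

By (2) and Lemma 11, all slacks of the mixture are nonnegative provided that
$$\frac{\epsilon^5}{4K}\ \ge\ \frac{2\sigma}\epsilon=2\epsilon^8 .$$
This holds because $K=O(\epsilon^{-2}\ln(1/\epsilon))$. By Lemma 5, the agents behave as assumed.

It remains to bound the reward of $\mathcal D$. Its first $t_0$ rounds are idle and earn
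$$\sigma(1-\gamma^{t_0})\ge\sigma-\sigma(1+\ell')e^{-\ell'}.$$
By Lemma 4(a), its Gittins pulls earn $(1-\gamma)\,\mathbb E\sum_{u<U}\gamma^{u+D(X_u)+J}X_u$. Let $c=\gamma^{S+3W}=1-O(\epsilon)$. For $g\ge\epsilon$,
$$\gamma^{D(g)+J}\ \ge\ c\cdot\min\bigl(e^{-\ell'/g},\ (1+\ell')e^{-\ell'}\bigr)\ \ge\ c\,e^{-\ell'}\Bigl(1+\ell'-\frac{\ell'}g\Bigr),$$
where we used $e^z\ge1+z$ at $z=\ell'-\ell'/g$. By Lemma 8, the Gittins pulls therefore earn at least
$$c\,e^{-\ell'}(1-\gamma)\,\mathbb E\sum_{u<U}\gamma^u\bigl((1+\ell')X_u-\ell'\bigr)\ \ge\ c\,e^{-\ell'}\bigl(1-\epsilon(1+\ell')\bigr).$$
All other rewards are nonnegative, and $\ell'=\ell+O(\epsilon\ln(1/\sigma))$. Hence
$$R\ge\bigl(1-O(\epsilon\ln(1/\sigma))\bigr)(\sigma+e^{-\ell}),$$
and $\epsilon\ln(1/\sigma)=O(\sigma^{1/10})$. ∎

The policy uses only Gittins indices and the sizes of the stopping times above. Each of these is a single-arm quantity.

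## 5 Upper bound: Slow Diamonds in the Rough

We now show that no policy does better, even if the signals reveal every $r_t$. We modify the instances of [5] so that testing an arm takes many pulls. Then the rare agents who are extremely sensitive to money cannot complete a test among themselves.

Again let $\sigma$ be small, $\epsilon=\sigma^{1/9}$ and $\ell=\sigma\ln(1/b)$. We may assume $\ell\le2\ln(1/\sigma)$, since raising $b$ until $b^\sigma=\sigma^2$ changes $\sigma+b^\sigma$ by a factor of at most $1+\sigma$. Let $d=\lceil\epsilon\sigma/h\rceil$, and take $\gamma$ so close to 1 that $h\le\epsilon\sigma$ and $4\ell/(\epsilon d)\le b$.

**Definition 12.** In the *slow diamonds* instance, arm 1 always pays $\sigma$. Every other arm pays $y$ on each of its first $d$ pulls, after which it is *resolved*. From then on, it pays $yB$ forever with probability $1/B$, and $0$ forever otherwise.

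These arms are martingales. Consider testing them in order and staying with the first good one. As $N,B\to\infty$, this earns $y(1+\lfloor t/d\rfloor)$ in round $t$, for a discounted total of $y/(1-\gamma^d)\ge y/(hd)$. So we can fix $N$ and $B$ such that $\mathrm{OPT}>1$ when $y=(1+\epsilon)hd$. Since $\mathrm{OPT}$ is continuous in $y$ and equals $\sigma$ at $y=0$, we can choose
$$y\le(1+\epsilon)hd\le3\epsilon\sigma$$
with $\mathrm{OPT}=1$. The baseline ratio is then exactly $\sigma$.

Fix any policy with $C\le b$. Let $\bar r=\exp(\sigma^{-3/4})$, and call an agent *eager* if his ratio exceeds $\bar r$. By the moment condition, this has probability $O(\sigma^{3/2})$. Define the following quantities at the start of round $t$.

- $Q_t$ is the number of resolved arms, and $V_t$ is the sum of their means.
- $Y_t$ is the number of eager agents so far.
- $A_t$ is the number of pulls so far of unresolved arms $i\neq1$ by agents who are not eager, and $a_t=\mathbb EA_t$.

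Then $dQ_t\le A_t+Y_t$. Also $\mathbb EV_t=y\,\mathbb EQ_t$, because $V_t-yQ_t$ is a martingale. Let
$$T=\max\Bigl(0,\ \bigl\lfloor\bigl((1-5\epsilon)\ell-\epsilon\bigr)/h\bigr\rfloor\Bigr).$$
The next lemma shows that almost no exploration takes place before round $T$.

**Lemma 13.** *We have $h\,\mathbb EY_T\le\epsilon\sigma$ and $h\,a_T\le\epsilon\sigma$.*

*Proof.* Assume $T>0$. Since $hT\le\ell$ and $\epsilon d\ge\sigma^{11/9}/h$,
$$\mathbb EY_T=O(\sigma^{3/2}\ln(1/\sigma))/h\le\epsilon d/2 .$$
This gives the first claim. As $Y_T$ is binomial, Chebyshev's inequality also gives $\Pr[Y_T>\epsilon d]\le2/(\epsilon d)$.

Let $t\le T$. If $Y_T\le\epsilon d$, then $(1-\epsilon)dQ_t\le A_t$, because either $Q_t=0$ or $Y_t\le\epsilon dQ_t$. In all cases, $yQ_t\le yT/d\le2\ell$. By our choice of $\gamma$,
$$\mathbb EV_t\le\frac{1+\epsilon}{1-\epsilon}\,h\,a_t+b .\tag{3}$$

Every agent can secure $\sigma$ from arm 1, so $\mathbb E[(v_t-\sigma+r_tc_t)\mathbf 1\{r_t\le\bar r\}]\ge0$. We always have $v_t\le\sigma+V_t$, and $v_t=y$ when an unresolved arm $i\ne1$ is pulled. Therefore
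$$(\sigma-y)(a_{t+1}-a_t)\le\mathbb EV_t+\bar r\,\mathbb Ec_t .$$
Let $\theta=1/((1-5\epsilon)\sigma)$. Combining this inequality with (3) and $y\le3\epsilon\sigma$ gives
$$a_{t+1}\le e^{\theta h}a_t+\frac2\sigma\,(b+\bar r\,\mathbb Ec_t).$$
We unroll the recurrence, using $e^{-\theta ht}\le\gamma^t$ and the budget constraint:
$$a_T\le\frac2\sigma\,e^{\theta hT}\sum_t\gamma^t(b+\bar r\,\mathbb Ec_t)\le\frac{4\bar r}{\sigma(1-\gamma)}\,b\,e^{\theta hT}.$$
By the choice of $T$, we have $b\,e^{\theta hT}\le e^{-\epsilon/\sigma}$. Thus
$$h\,a_T\le\frac8\sigma\exp\bigl(\sigma^{-3/4}-\sigma^{-8/9}\bigr)\le\epsilon\sigma. \qquad ∎$$

*Proof of the upper bound in Theorem 1.* For every $t$, we have $dQ_t\le A_T+Y_T+(t-T)^+$. By Lemma 13,
$$\mathbb Ev_t\le\sigma+y\,\mathbb EQ_t\le\sigma+(1+\epsilon)\bigl(2\epsilon\sigma+h(t-T)^+\bigr).$$
Now $(1-\gamma)\sum_t\gamma^th(t-T)^+=\gamma^Th/(e^h-1)\le\gamma^T$, and $\gamma^T\le e^{-\ell+5\epsilon\ell+2\epsilon}$. Hence $R\le(1+O(\epsilon\ln(1/\sigma)))(\sigma+e^{-\ell})$. ∎

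For comparison, suppose that the history is public and $r\equiv1$. Then every testing pull costs at least $\sigma-y$ and adds at most $y/d$ to the bound on each later $\mathbb Ev_t$. So $R\le\sigma+2b/\sigma$ on this instance.

*Proof of Corollary 2.* Let $L=\ln(1/b)$. The function $\sigma+e^{-\sigma L}$ has minimum $(\ln L+1)/L$, attained at $\sigma=\ln L/L$. Since $\rho(\sigma,b)\ge\sigma$, values $\sigma>2\ln L/L$ can be ignored. For the remaining values, the relative error in Theorem 1 is $o(1/\ln L)$. ∎

## 6 Fixed Instances

In this section, we prove Theorem 3. The means are bounded, so $m_{i,n}=\mathbb E[\mu_i\mid\mathcal F_{i,n}]$. An arm $j^*$ that attains $\underline\mu$ has mean at least $\underline\mu$ at all times. Define
$$\Phi_i(\beta)=\sup_{\tau\ge1}\ \mathbb E\sum_{n<\tau}\beta^n(m_{i,n}-\underline\mu).$$
The initial Gittins index of $i$ for discount factor $\beta$ is at least $\underline\mu$ if and only if $\Phi_i(\beta)\ge0$. Recall that $b=e^{-\xi/h}$, and note that
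$$R=\int_0^\infty e^{-z}\,\mathbb E[v_{\lfloor z/h\rfloor}]\,dz .\tag{4}$$

### 6.1 Upper Bound

**Lemma 14.** *Let $T_i$ be the first round in which arm $i$ is pulled, and let $z>0$ satisfy $\kappa_iz<\xi$. Then $\Pr[T_i\le z/h]\to0$ as $\gamma\to1$, uniformly over all policies that respect the budget.*

*Proof.* Choose $\kappa>\kappa_i$ with $\kappa z<\xi$, and let $\beta=e^{-\kappa}$. Then $\Phi_i(\beta)<0$. We claim that
$$\mathbb E\sum_t\beta^t(v_t-\underline\mu)\mathbf 1\{i_t=i\}\ \le\ \Phi_i(\beta)\cdot\mathbb E[\beta^{T_i}].\tag{5}$$
Condition on all randomness except the trajectory of $i$. This determines $T_i$, which we may take to be finite. Let $t_n$ be the round of pull $n$ of arm $i$, or $\infty$ if there is none. The weights $\omega_n=\beta^{t_n-T_i-n}$ are adapted to $(\mathcal F_{i,n})_n$ and non-increasing, with $\omega_0=1$. Hence
$$\omega_n=\int_0^1\mathbf 1\{n<\tau_q\}\,dq,\qquad\tau_q=\inf\{n:\omega_n\le q\}.$$
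Each $\tau_q$ with $q<1$ is a stopping time with $\tau_q\ge1$. So $\mathbb E\sum_n\beta^n\omega_n(m_{i,n}-\underline\mu)\le\Phi_i(\beta)$, which proves (5).

Let $\bar r$ bound the support of $F$. An agent who chooses $i$ weakly prefers it to $j^*$, so $\mathbb E[(v_t-\underline\mu+\bar rc_t)\mathbf 1\{i_t=i\}]\ge0$. Multiply by $\beta^t$, sum over $t$, and apply (5). For $\gamma\ge\beta$, this gives $|\Phi_i(\beta)|\cdot\mathbb E[\beta^{T_i}]\le\bar rb/(1-\gamma)$. By Markov's inequality,
$$\Pr[T_i\le z/h]\le\frac{\bar r\,e^{(\kappa z-\xi)/h}}{(1-\gamma)\,|\Phi_i(\beta)|}\longrightarrow0 .\qquad ∎$$

We have $\mathbb Ev_t=\mathbb E\mu_{i_t}$. For all but finitely many $z$, Lemma 14 therefore gives
$$\limsup_{\gamma\to1}\mathbb E[v_{\lfloor z/h\rfloor}]\le\mathbb E\Bigl[\max_{i:\kappa_iz>\xi}\mu_i\Bigr].$$
The integrand in (4) is bounded by $e^{-z}$, so the upper bound of Theorem 3 follows.

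### 6.2 Lower Bound

Let $I$ be the set of arms with $\Pr[\mu_i>\underline\mu]>0$. Every $i\in I$ has $\kappa_i>0$. To see this, pick $n$ with $\Pr[m_{i,n}>\underline\mu]>0$, pull the arm $n$ times, and continue forever on that event. This shows that $\Phi_i(\beta)>0$ for $\beta$ near 1.

**Lemma 15.** *Let $i\in I$ and $0<\kappa<\kappa_i$. There are constants $\zeta>0$ and $n_0$ such that for all $\gamma$ near 1, some script respects the budget, has nonnegative slacks, and satisfies $\Delta_t(i,j)\ge\zeta$ for all $j\ne i$ and $t\ge\xi/(\kappa h)+n_0$.*

*Proof.* The *greedy* script recommends an arm maximizing $M_{t,j}$ and reads the outcome. Like idling, it contributes nonnegatively to all slacks.

For any $\nu>\underline\mu$ and any arm $j$, there is an $n_j$ such that the event $E_j=\{m_{j,n_j}<\nu\}$ has positive probability. These events are independent. On $E_j$, greedy pulls arm $j$ at most $n_j$ times as long as some arm has mean at least $\nu$.

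*Case 1: $m_{i,0}>\underline\mu$.* Take $\nu=m_{i,0}$. The variable $\mu_i$ is not constant, since its essential infimum is at most $\underline\mu$. Let $n$ be least such that $m_{i,n}$ is not almost surely $\nu$. Then $\Pr[m_{i,n}>\nu]>0$.

Run greedy until $i$ is the unique best arm, and then idle forever. Suppose that $m_{i,n}>\nu$ and that $E_j$ holds for all $j\ne i$. Then greedy stops within $n+\sum_jn_j$ rounds. Indeed, if it pulls $i$ for the $n$-th time, all other means are at most $\nu$, and that of $i$ then exceeds $\nu$. This script costs nothing and has the required slack.

*Case 2: $m_{i,0}\le\underline\mu$.* Let $\beta=e^{-\kappa}$. We first show that $\Phi_i(\beta)>0$.

If $m_{i,0}=\underline\mu$, pull until the first $n$ for which $m_{i,n}$ is not almost surely constant. Continue forever if $m_{i,n}>\underline\mu$, and stop otherwise. This has positive value.

If $m_{i,0}<\underline\mu$, pick $\beta'<\beta$ with $\Phi_i(\beta')\ge0$. Given a stopping rule for $\beta'$, additionally stop with probability $1-\beta'/\beta$ before each pull $n\ge2$. Evaluated at $\beta$, the new rule multiplies the contribution of the pulls $n\ge1$ by $\beta/\beta'$. It is a mixture of stopping times, so
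$$\Phi_i(\beta)\ge(\beta/\beta'-1)(\underline\mu-m_{i,0})>0 .$$

Hence there are $\nu>\underline\mu$ and a stopping time $\tau$ such that $\sum_n\beta^nf(n)>0$, where
$$f(n)=\mathbb E[(m_{i,n}-\nu)\mathbf 1\{n<\tau\}].$$
Replace $\tau$ by $\infty$ on the event $\{\tau<\infty,\ m_{i,\tau}>\nu\}$. This can only increase the sum. It also makes $f$ non-decreasing, because
$$f(n+1)-f(n)=\mathbb E[(\nu-m_{i,n+1})\mathbf 1\{\tau=n+1\}]\ge0 .$$
Fix $W$ so large that $\mathbb Ef(\min(Z,W))>0$. Then $f(W)>0$.

For the first $\sum_jn_j$ rounds, run greedy while some mean is at least $\nu$, and idle otherwise. Arm $i$ is not read during these rounds. With some probability $p>0$, all means end up below $\nu$. If they do not, idle forever.

If they do, consider the instance that starts from the states read so far. Take the pilot of length $W$ that recommends and reads $i$ until $\tau$, and idles afterwards. It is $\beta$-viable, with $f_i=f$ and $f_k=0$ for $k\ne i$. Apply Lemma 7 with $T=\lceil\xi/(\kappa h)\rceil$. The cost is at most $b(1-\gamma)S/r_0$, which is below $b\cdot\mathrm{OPT}$ for $\gamma$ near 1. The claim holds with $\zeta=pf(W)/2$. ∎

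*Proof of the lower bound in Theorem 3.* If $I$ is empty, idling earns at least $\underline\mu$, which suffices. Otherwise, fix $\delta>0$, an integer $n$, and numbers $0<\kappa_i'<\kappa_i$ for $i\in I$. Take the scripts of Lemma 15 with common constants $\zeta$ and $n_0$, and let $t_i=\lceil\xi/(\kappa_i'h)+n_0\rceil$.

Choose disjoint blocks of $n$ consecutive rounds, one for each $i\in I$, with the block of $i$ inside $[t_i,t_i+Nn)$. Let $W'=\lceil nN/(\delta\zeta)\rceil$. The main script shifts all blocks by a common uniformly random element of $\{0,\dots,W'-1\}$. It recommends and reads arm $i$ during its block, and idles otherwise. Its slack $\Delta_t(i,j)$ is at least $-n/W'$, and is nonnegative if $i\notin I$ or $t<t_i$.

Run the main script with probability $1-\delta$. Otherwise, run the script of Lemma 15 for a uniformly random $i\in I$. The mixture respects the budget and has nonnegative slacks.

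Fix $z$ different from every $\xi/\kappa_i'$. For $\gamma$ near 1, the main script idles in round $\lfloor z/h\rfloor$. In that round it earns at least
$$\mathbb E\max\bigl(\{\underline\mu\}\cup\{m_{i,n}: i\in I,\ \kappa_i'z>\xi\}\bigr).$$
Substitute this into (4) and let $\gamma\to1$. Then let $n\to\infty$, $\delta\to0$ and $\kappa_i'\to\kappa_i$. Arms outside $I$ have $\mu_i\le\underline\mu$ almost surely, so the limit is at least the claimed integral. ∎

As an example, take a safe arm that pays $s$, and a risky arm whose constant reward is $1$ with probability $p<s$ and $0$ otherwise. The risky arm has $\kappa=\ln\frac{s(1-p)}{s-p}$, and the limit in Theorem 3 is $s+p(1-s)e^{-\xi/\kappa}$. With either instrument alone, the limit is $s$.

## 7 Conclusions

Money and secrecy are strong complements in incentivizing exploration. When the history is public, every exploratory pull must be bought, and the cost depends in detail on how agents value money. When it is hidden, money only starts a process that then sustains itself. The budget enters through its logarithm, and the rate of return of the arms matters far more than the agents' value of money.

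Theorem 1 is sharp only as $\sigma\to0$, and we have not optimized its error term. The exact worst-case tradeoff at constant $\sigma$ and $b$ remains open.

Our policies also rely on commitment to lotteries with very small probabilities, and on a budget that holds in expectation. It would be interesting to know how much of the gain survives under a hard budget with heterogeneous agents, or when agents see part of the history.

## References

[1] F. Brandl, W. Huang, A. Jain. On the inefficiency of social learning. arXiv:2602.08812, 2026.

[2] Y.-K. Che, J. Hörner. Recommender systems as mechanisms for social learning. *Quarterly Journal of Economics* 133(2), 2018.

[3] B. Chen, P. Frazier, D. Kempe. Incentivizing exploration by heterogeneous users. *COLT*, 2018.

[4] L. Cohen, Y. Mansour. Optimal algorithm for Bayesian incentive-compatible exploration. *EC*, 2019.

[5] P. Frazier, D. Kempe, J. Kleinberg, R. Kleinberg. Incentivizing exploration. *EC*, 2014.

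[6] J. Gittins, D. Jones. A dynamic allocation index for the sequential design of experiments. In *Progress in Statistics*, 1974.

[7] J. Gittins, K. Glazebrook, R. Weber. *Multi-armed Bandit Allocation Indices*, 2nd edition. Wiley, 2011.

[8] A. Gupta, R. Krishnaswamy, M. Molinaro, R. Ravi. Approximation algorithms for correlated knapsacks and non-martingale bandits. *FOCS*, 2011.

[9] L. Han, D. Kempe, R. Qiang. Incentivizing exploration with heterogeneous value of money. *WINE*, 2015. arXiv:1512.08427.

[10] I. Kremer, Y. Mansour, M. Perry. Implementing the "wisdom of the crowd". *Journal of Political Economy* 122(5), 2014.

[11] Y. Mansour, A. Slivkins, V. Syrgkanis. Bayesian incentive-compatible bandit exploration. *EC*, 2015.

[12] R. Ramalingam, O. Bastani, A. Roth. Prior-agnostic incentive-compatible exploration. arXiv:2602.20465, 2026.

[13] M. Sellke, A. Slivkins. The price of incentivizing exploration: a characterization via Thompson sampling and sample complexity. *EC*, 2021.

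[14] A. Slivkins. Exploration and persuasion. In *Online and Matching-Based Market Design*. Cambridge University Press, 2023. arXiv:2410.17086.

[15] E. Tannira, L. Bettencourt. Why wait? Optimal rules for intertemporal decisions across life history, economics and machine learning. arXiv:2611.32748, 2026.

[16] P. Varaiya, J. Walrand, C. Buyukkoc. Extensions of the multiarmed bandit problem: the discounted case. *IEEE Transactions on Automatic Control* 30(5), 1985.

[17] R. Weber. On the Gittins index for multiarmed bandits. *Annals of Applied Probability* 2(4), 1992.

## A Missing Proofs

*Proof of Lemma 5.* Let $\mathcal G_t$ be generated by the principal's coins, all conversion ratios, and the outcomes read before round $t$. Under the assumed behavior, $\mathcal G_t$ determines all messages and choices up to and including round $t$. In particular, it determines how often each arm has actually been pulled.

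Given $\mathcal G_t$, the unread part of each trajectory evolves as that arm's Markov chain from the last state read, independently of the other arms. By the martingale property, the conditional expected reward of pulling arm $j$ in round $t$ is $M_{t,j}$. For the same reason, $(M_{t,j})_t$ is a martingale, also when the trajectories of other arms are added to $\mathcal G_t$.

An unconstrained planner could simulate the script for $t$ rounds and then pull an arm maximizing $M_{t,j}$ forever. Hence $\mathrm{OPT}\ge\gamma^t\,\mathbb E[\max_jM_{t,j}]$.

Finally, suppose that all agents before $t$ behave as assumed. The information of agent $t$ is contained in $\mathcal G_t$. After an offer, his posterior means are therefore the announced vector $M_t$. His ratio $r_t$ is independent of the message and of $M_t$. So after a recommendation of $i$, his expected advantage from $i$ over $j$ has the sign of $\Delta_t(i,j)$. The claim follows by induction on $t$. ∎

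*Proof of Lemma 8.* Let
$$\Lambda(g)=\sum_i|\tau_i(g)|=(1-\gamma)\sum_{i,n}\gamma^n\Pr[\underline G_{i,n}\ge g].$$
This function is non-increasing and left-continuous, and it vanishes for large $g$.

If $\Lambda(\epsilon)\le1/\epsilon$, take $g^*=\epsilon$ and $\bar\tau_i=\tau_i(\epsilon)$. All discarded pulls have charge below $\epsilon$, and the claims follow from Lemma 4(b).

Otherwise, let $g^*=\sup\{g:\Lambda(g)\ge1/\epsilon\}\ge\epsilon$. Then
$$\sum_i|\tau_i(g^*+)|\ \le\ 1/\epsilon\ \le\ \sum_i|\tau_i(g^*)| .$$
Start with $\bar\tau_i=\tau_i(g^*+)$ for all $i$. Switch the arms to $\tau_i(g^*)$ in the order of their labels, until the total size is at least $1/\epsilon$. It is then at most $1/\epsilon+1\le2/\epsilon$. By the tie-breaking rule, the Gittins policy makes no discarded pull while a retained one remains.

By independence,
$$q:=\mathbb E[\gamma^U]=\prod_i(1-|\bar\tau_i|)\le e^{-1/\epsilon}.$$
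In Lemma 4(b), the pulls $u<U$ contribute at least $g^*(1-q)$, so $g^*\le1/(1-q)$. The remaining pulls contribute at most $g^*q\le q/(1-q)\le\epsilon$. ∎
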